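\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\Large Agent-Optimal and Principal-Worst Information\\ with Many Agents and Costly Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal keeps a good or gives it to one of several agents. She cannot use transfers but can verify signals at a cost. For one agent, Chen, Hu and Yang showed that agent-optimal information is principal-worst. We determine how far this extends when agents differ in priors and costs and optimality is in the Pareto sense. Call an agent strong if his expected type exceeds the reserve value. With any number of agents, at most one of them strong, we characterize all payoff vectors that arise under any information structure, with arbitrary correlation. Whatever the agents can obtain, they can then obtain under principal-worst information. With two agents, this holds on their Pareto frontier for all priors. It fails with three agents of whom two are strong. For independent signals, we characterize agent-optimal, principal-worst and principal-optimal information. Finally, correlated signals give the principal her first best.
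\end{abstract}

\section{Introduction}

This paper studies the information design problem of \citet{chy}, henceforth CHY, with many agents and arbitrarily correlated signals. A principal keeps a good or gives it to one of $n$ agents, each of whom wants it. A designer decides what the agents learn about their values to the principal. The principal then chooses an optimal mechanism which, as in \citet{bdl14}, uses costly verification and no transfers.

With one agent, CHY characterize agent-optimal, principal-worst and principal-optimal information, and prove that the first is always an instance of the second. With several agents, they maximize the total allocation probability for independent signals and a common cost. They show by example that a maximizer need not be principal-worst, and they leave principal-optimal design with correlated signals open.

In that example the good is allocated for sure, so the aggregate objective is satiated. It leaves open whether the agents ever \emph{need} the principal to benefit from information. Call an outcome agent-optimal if it is Pareto optimal for the agents. We study two many-agent forms of the single-agent theorem, one about necessity and one about sufficiency:
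\begin{itemize}
\item[(N)] Every agent-optimal outcome in which the good is retained with positive probability is principal-worst.
\item[(S)] For every outcome, there is a principal-worst outcome in which each agent is at least as well off.
\end{itemize}
The answers depend on the number $k$ of \emph{strong} agents, those whose expected type exceeds the principal's reserve value. The nontrivial case of the single-agent theorem has $k=0$.

Our main result, Proposition~\ref{p:set}, describes the entire set of payoff vectors of the $n+1$ parties across all information structures when $k\le1$. The set is given by linear inequalities on allocation rules. Each of its points is attained without verification by a structure in which one agent has at most $n+1$ signals, a second has at most two, and the others learn nothing. The principal's payoff can always be lowered to its worst-case level without changing any agent's payoff.

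It follows that (N) and (S) hold for $k\le1$. We also prove them for two agents with arbitrary priors, and we show that (S) fails for $n=3$ and $k=2$ (Proposition~\ref{p:reach}). So neither the bound on $k$ nor the bound on $n$ can be raised in (S).

If signals must be independent, (N) holds for all parameters. Property (S) holds for $k=0$ and fails already for $n=2$ and $k=1$. We extend all three characterizations of CHY to this setting, with heterogeneous costs, and give the exact condition under which every agent-optimal outcome is principal-worst (Propositions~\ref{p:ao}--\ref{p:every}). Finally, we solve the open principal-optimal problem: with correlated signals the principal obtains her first best (Proposition~\ref{p:fb}).

After a review of related work, Section~\ref{s:model} gives the model and Section~\ref{s:bench} the benchmark. Sections~\ref{s:ao} and~\ref{s:pr} treat independent signals, and Section~\ref{s:cor} correlated signals. Section~\ref{s:end} concludes. Proofs are in the appendices.

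\subsection*{Related literature}

The closest work is CHY. We refer throughout to its 2022 version, which includes a many-agent section; the journal version \citep{chy25} focuses on one agent. The worst-case payoff, and the optimality of full information among independent signals, are due to CHY. Our benchmark is due to \citet{bdl14}, and we use it in the form with scores found in \citet{bdl19} and \citet{huli}.\footnote{\citet{huli} also cite a 2025 paper by Hu and Yang on information design with costly verification. We have not seen it and cannot rule out overlap.}

Within information design, the approach of designing information against an optimizing principal follows \citet{rs}, and the question of describing all attainable payoffs follows \citet{bbm}. Signals as recommendations come from \citet{kg}. \citet{bmsw} and \citet{bmsz} study selection probabilities under independent signals that the receiver observes directly, with tie-breaking chosen by the sender. Here the principal must elicit the signals, and Example~\ref{e:private} shows that this can let an agent do better than under any public signal.

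Comparing correlated reports is a classical device \citep{cm}. \citet{kk}, \citet{knpw} and \citet{np} study correlation without transfers for a given joint distribution. Our construction lets an agent decide among the others in events where he cannot win, as a juror does in \citet{np}. We do not solve the principal's problem for every correlated structure. We bound its solutions using a few deviations that are always available, and then build structures that meet the bounds.

\section{The model}\label{s:model}

\subsection{Preliminaries}

The agents are $1,\dots,n$, and the principal is party $0$. We subtract the reserve value from all types. Thus allocating to agent $i$ is worth $t_i$ to the principal, and retaining the good is worth $t_0\equiv0$. Types are independent and bounded, with distributions $F_i$ and means $\mu_1\ge\dots\ge\mu_n$. Atoms are allowed. Agent $i$ is \emph{strong} if $\mu_i>0$, and $k$ is the number of strong agents. We write $z^+=\max\{z,0\}$ and $\E[X;A]=\E[X\one_A]$.

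An \emph{information structure} is a joint distribution of $t$ and signals $s=(s_1,\dots,s_n)$, in standard Borel spaces, with the given marginal on $t$. Agent $i$ observes only $s_i$. The principal knows the structure and can check $s_i$ at cost $c_i>0$. We consider two regimes.
\begin{enumerate}
\item \emph{Independent signals.} The pairs $(t_i,s_i)$ are independent and $s_i=\E[t_i\mid s_i]$. As in CHY, the feasible distributions of $s_i$ are the mean-preserving contractions of $F_i$ \citep{bl}.
\item \emph{Correlated signals.} Every information structure is allowed.
\end{enumerate}

\subsection{Direct mechanisms}

As in CHY, a mechanism specifies at each report profile the probability $p_i$ that agent $i$ receives the good and the probability $q_i$ that he receives it after a check. These are measurable, with $0\le q_i\le p_i$ and $p_0:=1-\sum_{i\ge1}p_i\ge0$. A detected liar receives nothing. Incentive compatibility requires that, for almost every $s_i$ and all reports $s_i'$,
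\begin{equation}\label{ic}
\E[p_i(s)\mid s_i]\ \ge\ \E[(p_i-q_i)(s_i',s_{-i})\mid s_i].\tag{IC}
\end{equation}
Let $u_r=\E[p_r(s)]$ for $r=0,\dots,n$. Agent $i$'s payoff is $u_i$, and the principal's payoff is
\[
Y=\sum_{i=1}^n y_i,\qquad\text{where } y_i=\E[p_i(s)t_i-q_i(s)c_i].
\]

\subsection{Outcomes and information design}

An \emph{outcome} is an information structure together with a mechanism that maximizes $Y$ subject to \eqref{ic}. Its payoffs are called \emph{attainable}. In particular, the designer may select among the principal's optimal mechanisms.

Within a regime, an outcome is \emph{agent-optimal} if no outcome makes all agents weakly better off and one strictly better off. It is \emph{principal-optimal} if it maximizes $Y$ and \emph{principal-worst} if it minimizes $Y$. The minimum is
\[
Y_0=\max\{0,\mu_1\},
\]
because a constant mechanism guarantees $Y_0$ and uninformative signals yield no more.

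\section{Benchmark for independent signals}\label{s:bench}

Given independent signals, define agent $i$'s \emph{floor} $v_i$ and \emph{score} $w_i$ by
\[
\E\max\{s_i-c_i,v_i\}=\mu_i,\qquad w_i=\max\{s_i-c_i,v_i\},
\]
and put $v_0=w_0=0$. As a function of $v_i$, the left side of the first equation is continuous, starts at $\mu_i-c_i$, and increases strictly and without bound once it exceeds that level. So the floor exists and is unique. Moreover, $v_i\le\mu_i=\E w_i$ and $\Pr(s_i-c_i<v_i)>0$.

\begin{prop}[\citealp{bdl14,bdl19}]\label{p:bdl}
The principal's optimal payoff is $\E\max_{0\le r\le n}w_r$. Every optimal mechanism almost surely selects a party with the highest score. Conversely, every randomized selection of such a party has the same winning probabilities as some optimal mechanism.
\end{prop}

Let $V_i$ and $W_i$ be the floor and score under full information, that is, when $s_i=t_i$. Put $W_0=0$.

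\begin{lemma}\label{l:cx}
For every $z$, $\E\max\{w_i,z\}=\max\big\{\mu_i,\ \E\max\{s_i-c_i,z\}\big\}$. Consequently, $w_i$ is a mean-preserving contraction of $W_i$.
\end{lemma}

\section{Agent-optimal information design}\label{s:ao}

Signals are independent in this section and the next. Let $F_i^{-1}$ be the quantile function, and let $\beta_i$ be the largest $\beta\in[0,1]$ such that
\[
\int_{1-\beta}^1\big(F_i^{-1}(\omega)-c_i\big)\,d\omega\ge0 .
\]
This is the largest probability with which agent $i$ can be made worth checking.

\begin{prop}\label{p:ao}
Suppose signals are independent.
\begin{enumerate}
\item If $\mu_1<0$, the attainable payoffs of the agents are exactly the vectors $u\ge0$ with
\begin{equation}\label{poly}
\sum_{i\in S}u_i\le 1-\prod_{i\in S}(1-\beta_i)\qquad\text{for all }S\subseteq\{1,\dots,n\}.
\end{equation}
One principal-worst information structure supports all of them. An outcome is agent-optimal if and only if $\Pr(s_i=c_i)=\beta_i$ for all $i$ and the good is allocated almost surely when some $s_i=c_i$. Every such outcome is principal-worst.
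\item If $\mu_1\ge0$, an outcome is agent-optimal if and only if $u_0=0$. An information structure supports such an outcome if and only if $v_i\ge0$ for some agent $i$.
\end{enumerate}
In particular, (N) always holds. Moreover, (S) holds if $k=0$.
\end{prop}

In both cases, Pareto optimality is the same as maximizing the total allocation probability.\footnote{Appendix B of CHY separates these notions under a fixed equal tie-breaking rule. The difference disappears when the designer chooses how ties are broken.} The idea behind part 2 is to scale down all positive scores by a common factor. This preserves the ranking of the agents. Eventually some floor reaches zero, and that agent can take whatever the principal was keeping.

One strong agent is enough to overturn (S).

\begin{example}\label{e:ind}
Let $n=2$ and $c_1=c_2=1$. Let $t_1$ equal $-3,2$ with probabilities $\frac14,\frac34$, and let $t_2$ equal $-5,1,2$ with probabilities $\frac14,\frac12,\frac14$. Then $\mu_1=\frac34$ and $\mu_2=-\frac14$. The corresponding full-information scores are $0,1$ and $-2,0,1$. Breaking ties for agent 2 gives $u_2=\frac38$.

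In a principal-worst outcome, $w_1$ is almost surely the highest score. By independence, $w_2\le v_1$ almost surely and $v_1\in[0,\frac34]$. So agent 2 wins only if $w_1=w_2=v_1$. Lemma~\ref{l:cx} gives $\E(1-w_1)^+\le\frac14$ and $\E w_2^+\le\frac14$. By Markov's inequality,
\[
u_2\le\frac1{4(1-v_1)}\min\Big\{1,\frac1{4v_1}\Big\}\le\frac13<\frac38 .
\]
\end{example}

\section{Principal-related information design}\label{s:pr}

We next identify all independent structures that are worst or best for the principal. Let $J_i$ be the support of $\max_{r\ne i}W_r$, where the maximum includes $r=0$.

\begin{prop}\label{p:pr}
Suppose signals are independent.
\begin{enumerate}
\item An information structure is principal-worst if and only if some $\ell\in\{0,\dots,n\}$ has $v_\ell\ge0$ and, for every agent $j\ne\ell$,
\[
\mu_j\le v_\ell\quad\text{and}\quad s_j\le v_\ell+c_j\ \text{almost surely}.
\]
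\item Full information is principal-optimal. If every $F_i$ has an interval as its support, a structure is principal-optimal if and only if, for every agent $i$,
\[
\E(s_i-c_i-z)^+=\E(t_i-c_i-z)^+\qquad\text{for all }z\in J_i\text{ with }z>V_i .
\]
\end{enumerate}
\end{prop}

Thus the principal gains nothing exactly when one party's score is never beaten. She loses nothing exactly when no agent's types are pooled across a cutoff that she would use under full information. For $n=1$ we have $J_1=\{0\}$, and the two parts reduce to Propositions 3 and 6 of CHY.

We can now say when the single-agent theorem holds without the qualification in (N).

\begin{prop}\label{p:every}
Suppose signals are independent, $n\ge2$, and $\Pr(t_i>c_i)>0$ for all $i$. Every agent-optimal outcome is principal-worst if and only if $\mu_1<0$ or full information is itself principal-worst.
\end{prop}

\section{Correlated signals}\label{s:cor}

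From now on, $n\ge2$ and every information structure is allowed.

\subsection{Attainable payoffs}

An \emph{allocation rule} $x$ maps type profiles measurably to probability vectors $(x_0,\dots,x_n)$. It is not subject to incentive constraints. For such a rule, write
\[
u_r=\E[x_r],\qquad m_{rj}=\E[x_rt_j],\qquad \Pi(x)=\sum_{i=1}^n m_{ii}.
\]
Note that $m_{00}=0$.

\begin{prop}\label{p:set}
Suppose at most one agent is strong. The payoffs $(u_1,\dots,u_n,Y)$ are attainable if and only if some allocation rule $x$ with these winning probabilities satisfies
\begin{align}
&m_{ii}\ge0 &&\text{for } i=1,\dots,n,\tag{C1}\label{c1}\\
&m_{rr}\ge m_{r1}-c_1u_r &&\text{for } r=0,2,\dots,n,\tag{C2}\label{c2}\\
&Y_0\le Y\le\Pi(x).\tag{C3}\label{c3}
\end{align}
If no agent is strong, \eqref{c2} can be omitted. Every attainable payoff vector is attained without checks, by a structure in which agent 1 has at most $n+1$ signals, agent 2 has at most two, and the other agents are uninformed.
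\end{prop}

The conditions reflect options that the principal has under any information. She can exclude an agent, which gives \eqref{c1}. She can pass any party's share to agent 1 after a check, which gives \eqref{c2}. She can ignore the reports, which gives the lower bound in \eqref{c3}. The proposition says that nothing else restricts payoffs. In particular, the set does not depend on $c_2,\dots,c_n$, and it does not depend on any cost when $k=0$.

To attain a payoff vector, the designer draws a recommended party $r$ from a suitable rule. Agent 1 learns $r$, and agent 2 learns whether $r=1$. The rule $x$ itself may be unsuitable, since a recommendation can carry good news about some other agent. The main step of the proof rearranges $x$, one type at a time, to remove such news and to set the principal's payoff at the desired level.

For a numerical illustration, take two types uniform on $[-\frac34,\frac14]$ and $c_i=\frac1{10}$. With independent signals, $\beta_i=0.3$ and the largest allocation probability is $0.51$. With correlated signals, it is the probability of the upper tail of $\max\{t_1,t_2\}$ that has mean zero. This equals $1-\big((1+\sqrt{33})/16\big)^2\approx0.82$. The principal's payoff is zero in both cases.

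With a strong agent, it matters that the recommendation is private.

\begin{example}\label{e:private}
Let $t_1$ and $t_2$ be uniform on $\{-2,4\}$ and $\{-1,0\}$, and let $c_1=1$. Give the good to agent 2 if $t_2=0$, give it to agent 1 if $t=(4,-1)$, and retain it otherwise. This rule satisfies \eqref{c1}--\eqref{c3} with $Y=Y_0=1$ and $(u_1,u_2)=(\frac14,\frac12)$. It is the only rule with $u_2\ge\frac12$ that satisfies \eqref{c1} and $\Pi(x)\ge1$. So the outcome is agent-optimal although $u_0>0$, in contrast to part 2 of Proposition~\ref{p:ao}.

A signal common to both agents can be elicited for free by comparing reports. Under such a signal, agent 2 wins only when $t_2=0$, and only on an event where $t_1$ has nonpositive mean. Hence public signals give $u_2\le\frac38$.
\end{example}

\subsection{Agent-optimal information design}

\begin{prop}\label{p:reach}
Suppose correlated signals are allowed.
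\begin{enumerate}
\item If $k\le1$, then (N) and (S) hold. In fact, every attainable vector of agents' payoffs arises in a principal-worst outcome.
\item If $n=2$, then (N) and (S) hold for all priors and costs.
\item For every $n\ge3$, there are priors and costs with $k=2$ for which (S) fails.
\end{enumerate}
\end{prop}

Part 3 rests on the following example, which is verified in Appendix~\ref{a:ex}.

\begin{example}\label{e:three}
Let $t_1$ and $t_2$ be uniform on $\{-4,14\}$, let $t_3$ be uniform on $\{-1,0\}$, and let all costs equal $5$. Then $Y_0=5$. Agent 3's largest attainable payoff is $\frac12$, and every outcome with $u_3=\frac12$ has $Y>5$.
\end{example}

Here the designer must deter the principal from diverting agent 3's share to either of two strong agents. Information that deters both diversions is necessarily valuable to her. The atoms in Examples~\ref{e:ind} and~\ref{e:three} are not essential; see the end of Appendix~\ref{a:ex}.

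\subsection{Principal-optimal information design}

\begin{prop}\label{p:fb}
For all priors and costs, the principal-optimal payoff is $\E\max\{0,t_1,\dots,t_n\}$. Suppose, in addition, that every $F_i$ has a positive density on a supporting interval with $0$ in its interior. Then this payoff is attained by real signals with $\E[t_i\mid s]=s_i$, and it strictly exceeds every payoff attainable with independent signals.
\end{prop}

The second statement places the solution within the formulation of CHY, where each signal is the agent's expected value and has a distribution that is a mean-preserving contraction of his prior. So telling each agent his own type is no longer optimal once signals may be correlated.

\section{Concluding remarks}\label{s:end}

We have found how far the link between agent-optimal and principal-worst information extends. Property (S) tolerates no strong agent under independent signals. Under correlated signals it tolerates one, or two if there are no other agents.

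We have not determined the full payoff set under correlated signals when $k\ge2$. Example~\ref{e:three} shows that it must have a different form, since the principal's lowest payoff then depends on the agents' payoffs. We have also not studied the game, raised by CHY, in which agents choose their own signals.

\appendix
\section{Proofs}

\subsection{Independent signals}

\begin{proof}[Proof of Proposition~\ref{p:bdl}]
We include the argument because atoms and ties matter here. Take an incentive compatible mechanism with interim probabilities $P_i$ and $Q_i$, and let $\varphi_i=\sup(P_i-Q_i)$. Then $Q_i\ge P_i-\varphi_i\ge0$ almost surely, so
\[
y_i\le\E[(P_i-\varphi_i)(s_i-c_i)]+\varphi_i\mu_i\le\E[(P_i-\varphi_i)w_i]+\varphi_i\E w_i=\E[p_iw_i].
\]
Hence $Y\le\E\max_rw_r$, and equality requires selecting a highest score almost surely.

Conversely, take any selection of a highest score. Let $p_r(w)$ be the conditional probability of selecting $r$ given the scores, in a version supported on the maximizers for every $w$. Put $q_i(w)=p_i(w)-p_i(v_i,w_{-i})$. This is nonnegative: if $p_i(v_i,w_{-i})>0$ and $w_i>v_i$, then $i$ is the unique maximizer. Since $p_i-q_i$ does not depend on $i$'s report, \eqref{ic} holds and $\E[(p_i-q_i)s_i]=\E[(p_i-q_i)w_i]$. Also, $q_i>0$ implies $w_i=s_i-c_i$. Thus $y_i=\E[p_iw_i]$, and the bound is attained.
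\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cx}]
Both sides equal $\mu_i$ if $z\le v_i$, and both equal $\E\max\{s_i-c_i,z\}$ if $z\ge v_i$. By Jensen's inequality, the right side weakly increases when $s_i$ is replaced by $t_i$. Since $w_i$ and $W_i$ have the same mean, the second statement follows.
\end{proof}

\begin{lemma}\label{l:comp}
Suppose $v_i<0$, and let $e_i=\E(s_i-c_i)^+$. Then $e_i>\mu_i$. For every $\theta\in[0,1]$ with $\theta e_i\ge\mu_i$, there is a feasible signal whose score $w_i'$ can be coupled with $w_i$ so that $w_i'=\theta w_i$ when $w_i\ge0$, and $w_i'\le0$ otherwise. If $\theta e_i=\mu_i$, its floor is zero.
\end{lemma}

\begin{proof}
The inequality $e_i>\mu_i$ follows from $v_i<0$ and the definition of the floor. Let $A=\{s_i\ge c_i\}=\{w_i\ge0\}$, so that $\Pr(A^c)>0$. Define $s_i'=c_i+\theta(s_i-c_i)$ on $A$ and $s_i'=d$ on $A^c$, where the constant $d$ makes the mean $\mu_i$. Then $d\ge\E[s_i\mid A^c]$, and
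\[
(d-c_i)\Pr(A^c)=\mu_i-c_i-\theta e_i<0 .
\]
For $z\ge c_i$, we have $(s_i'-z)^+\le(s_i-z)^+$. For $z<c_i$, Jensen's inequality gives $\E(z-s_i')^+=\Pr(A^c)(z-d)^+\le\E(z-s_i)^+$. As the means agree, $s_i'$ is a mean-preserving contraction of $s_i$, so its distribution is feasible. Finally, $\E\max\{s_i'-c_i,0\}=\theta e_i\ge\mu_i$. So the new floor is at most zero, and it is zero if equality holds. The statements about $w_i'$ follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ao}]
\textbf{Part 1.} All floors are negative, so agent $i$ wins only if $s_i\ge c_i$. Since $\mu_i<c_i$, we have $\beta_i<1$, and the integral defining $\beta_i$ vanishes at $\beta_i$. For any signal, with $\alpha_i=\Pr(s_i\ge c_i)$,
\begin{equation}\label{tail}
0\le\E(s_i-c_i)^+=\E[t_i-c_i;\,s_i\ge c_i]\le\int_{1-\alpha_i}^1(F_i^{-1}(\omega)-c_i)\,d\omega .
\end{equation}
Hence $\alpha_i\le\beta_i$, and independence gives \eqref{poly}. By \eqref{tail}, $\alpha_i=\beta_i$ holds if and only if $\Pr(s_i=c_i)=\beta_i$, and in that case $s_i\le c_i$ almost surely.

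Now tell each agent only whether his type lies in the top $\beta_i$ quantile, randomizing at an atom if necessary. His signal equals $c_i$ with probability $\beta_i$ and is smaller otherwise. All scores are at most zero, so this structure is principal-worst.

Let $f(S)$ be the right side of \eqref{poly}. It is the probability that some member of $S$ has score zero, so $f$ is monotone and submodular, with $f(\emptyset)=0$. We use two facts about the polytope \eqref{poly} for such $f$ \citep{ed}. First, every vertex is obtained from a list $i_1,\dots,i_h$ by setting $u_{i_l}=f(\{i_1,\dots,i_l\})-f(\{i_1,\dots,i_{l-1}\})$ and setting the other coordinates to zero. Second, the maximal points are those whose coordinates sum to $f(\{1,\dots,n\})$.

A vertex is attained by giving the good to the first listed agent with score zero, and retaining it if there is none. Lotteries over lists attain the whole polytope. By the second fact, an outcome is agent-optimal exactly when $u_0=\prod_i(1-\beta_i)$. As $\alpha_i\le\beta_i<1$, this holds exactly when $\alpha_i=\beta_i$ for all $i$ and the good is allocated whenever some $s_i\ge c_i$. All scores are then at most zero, so $Y=0$.

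\textbf{Part 2.} If $v_i\ge0$ for some agent, an agent always has a highest score. Otherwise, all agents' scores are negative with positive probability. This proves the statement about information structures. Clearly $u_0=0$ implies agent optimality. For the converse, we modify any outcome with $u_0>0$ so that each agent keeps his winning event and the retained share goes to an agent.

Suppose $\mu_1>0$. Since $u_0>0$, all floors are at most zero. If some agent's floor is zero, he has a highest score whenever the principal does, and we give him her share. Otherwise, apply Lemma~\ref{l:comp} to all agents with the common factor $\theta=\max\{\mu_i/e_i:\mu_i>0\}$. An agent who won before still has a highest score. Where the good was retained, all new scores are at most zero, and the agent who determines $\theta$ has score zero. Give him the good there. By Proposition~\ref{p:bdl}, the resulting payoffs are attainable.

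Suppose $\mu_1=0$, and take any outcome. Since $v_i\le\mu_i\le0$, each agent has either $v_i<0$ or $w_i=0$ almost surely. Apply Lemma~\ref{l:comp} with $\theta=0$ to those with $v_i<0$. Now all scores are at most zero, and every former winner has score zero. Agent 1's score has mean zero, so it is zero almost surely and he can take the retained share. The new outcome has $Y=0$. Together with part 1, this also proves (S) for $k=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pr}]
\textbf{Part 1.} We have $\E\max_rw_r=\max_r\E w_r$ if and only if some $w_\ell$ is almost surely a highest score. Scores are independent and $w_\ell$ has an atom at its minimum $v_\ell$. So this holds if and only if $w_r\le v_\ell$ almost surely for all $r\ne\ell$. For $r=0$ this says $v_\ell\ge0$. For an agent $j$, it is equivalent to the stated inequalities because $v_j\le\mu_j=\E w_j$.

\textbf{Part 2.} Let $\Delta_i(z)=\E\max\{W_i,z\}-\E\max\{w_i,z\}$. This function is continuous and, by Lemma~\ref{l:cx}, nonnegative. Replace the $W_i$ by the $w_i$ one at a time. Replacing $W_i$ lowers the principal's payoff by $\E\Delta_i(M)$, where $M$ is the maximum of the other current scores. So full information is optimal.

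If the total loss is zero, replacing agent $i$ first shows that $\Delta_i=0$ on $J_i$. Conversely, suppose $\Delta_i=0$ on $J_i$ for all $i$. With interval priors, the support of each $W_j$ is an interval, and by Lemma~\ref{l:cx} it contains the support of $w_j$. So $M\in J_i$ almost surely at each step, and the total loss is zero. Finally, by Lemma~\ref{l:cx}, $\Delta_i(z)=0$ holds automatically for $z\le V_i$, and for $z>V_i$ it is equivalent to the stated equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:every}]
Sufficiency follows from Proposition~\ref{p:ao} and the optimality of full information. For necessity, suppose $\mu_1\ge0$ and full information is not principal-worst. If $V_i\ge0$ for some agent, full information supports an agent-optimal outcome, and we are done. Otherwise, start from full information and apply Lemma~\ref{l:comp} to agent 1 alone, with $\theta=\mu_1/e_1$. Then $v_1=0$, so the structure supports an agent-optimal outcome. The only candidates for $\ell$ in Proposition~\ref{p:pr} are $0$ and $1$. Both fail because $\Pr(t_2>c_2)>0$.
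\end{proof}

\subsection{Correlated signals}

We use three lemmas. The first gives necessary conditions, the second gives sufficient conditions, and the third leads from one to the other. None of them restricts $k$.

\begin{lemma}\label{l:nec}
For any outcome, the rule $x_r(t)=\E[p_r(s)\mid t]$ satisfies \eqref{c1}--\eqref{c3}.
\end{lemma}

\begin{proof}
Put $y_0=0$, so that $m_{rr}\ge y_r$ for all $r$. This and $Y\ge Y_0$ give \eqref{c3}. Replacing $p_i$ and $q_i$ by zero preserves \eqref{ic}, so optimality gives $y_i\ge0$ and hence \eqref{c1}. For $r\ne1$, add $p_r$ to both $p_1$ and $q_1$, and replace $p_r$ and $q_r$ by zero if $r$ is an agent. This preserves \eqref{ic}, because $p_1-q_1$ is unchanged and $p_1$ rises. The payoff changes by $m_{r1}-c_1u_r-y_r$, which must be nonpositive. This gives \eqref{c2}.
\end{proof}

\begin{lemma}\label{l:suf}
Suppose a rule $x$ satisfies \eqref{c1}, \eqref{c2}, $\Pi(x)\ge\mu_1$, and
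\begin{equation}\label{c4}
m_{rr}\ge m_{rj}\qquad\text{for all }r\in\{0,\dots,n\}\text{ and }j\ge2.\tag{C4}
\end{equation}
Then $(u_1,\dots,u_n,\Pi(x))$ is attained without checks by a structure of the kind described in Proposition~\ref{p:set}.
\end{lemma}

\begin{proof}
Draw $r$ with probability $x_r(t)$, and ignore values with $u_r=0$. Tell agent 1 the value of $r$ and tell agent 2 whether $r=1$. Consider the following mechanism. If agent 2 reports $r=1$, agent 1 receives the good. Otherwise it goes to the party named by agent 1, and is retained if he names himself. Agent 1 cannot affect his own allocation, agent 2 receives nothing if he lies, and the others have no influence. So \eqref{ic} holds, and the payoffs are as stated.

To prove optimality, take any incentive compatible mechanism, and write $p_i(r)$ and $q_i(r)$ for its values at the signal profile generated by $r$. Let $\mu_j(r)=m_{rj}/u_r$ be the conditional mean of $t_j$. Let $\varphi=\min_{r\ne1}p_1(r)$, with $\varphi=0$ if $u_1=1$. The other agents' signals are the same for all $r\ne1$. Hence \eqref{ic} for agent 1 gives $q_1(r)\ge p_1(r)-\varphi\ge0$ for $r\ne1$. By \eqref{c1} and \eqref{c4}, the principal's payoff given $r\ne1$ is at most
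\[
\varphi\mu_1(r)+(p_1(r)-\varphi)(\mu_1(r)-c_1)+(1-p_1(r))\mu_r(r).
\]
By \eqref{c2}, this is at most $\varphi\mu_1(r)+(1-\varphi)\mu_r(r)$. The last bound also holds for $r=1$, where it equals $\mu_1(1)$, by \eqref{c1} and \eqref{c4}. Averaging over $r$ gives
\[
Y\le\varphi\mu_1+(1-\varphi)\Pi(x)\le\Pi(x).\qedhere
\]
\end{proof}

Fix a rule $x$ and an agent $j$. Call a rule $x'$ a \emph{$j$-rearrangement} of $x$ if $\E[x'\mid t_{-j}]=\E[x\mid t_{-j}]$. It leaves unchanged all $u_r$, and all $m_{rl}$ with $l\ne j$. Let $B$ be the set of vectors $(m'_{rj})_{r=0}^n$ generated by $j$-rearrangements. This set is convex and bounded, and the coordinates of each of its points sum to $\mu_j$. It contains $(m_{rj})_r$. By independence of types, it also contains $(\mu_ju_r)_r$, which is generated by $\E[x\mid t_{-j}]$.

The next lemma is an instance of a standard property of base polyhedra \citep{fu}. We give a direct proof.

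\begin{lemma}\label{l:box}
Let $L\le H$ be vectors, possibly with infinite coordinates. If $B$ contains a point $b^1\ge L$ and a point $b^2\le H$, then it contains a point $b$ with $L\le b\le H$.
\end{lemma}

\begin{proof}
Since $B$ is bounded, we may take $L$ and $H$ finite. Write $t_j=F_j^{-1}(\omega)$, with $\omega$ uniform on $[0,1]$ and independent of $t_{-j}$. Given an ordering $\pi$ of $\{0,\dots,n\}$, cut $[0,1]$ from left to right into intervals of lengths $\E[x_r\mid t_{-j}]$ in that order, and select the party whose interval contains $\omega$. Conditioning on $t$ gives a $j$-rearrangement, with vector $b^\pi\in B$.

For each $t_{-j}$, any initial segment $S$ of $\pi$ receives the lowest values of $t_j$. So $b^\pi$ minimizes $\sum_{r\in S}b_r$ over $B$. The sum of all coordinates is constant on $B$. Summation by parts therefore shows that $b^\pi$ minimizes $\eta\cdot b$ over $B$ for every $\eta$ that is nonincreasing along $\pi$.

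Suppose the convex hull of the finitely many $b^\pi$ misses the box $[L,H]$. By strict separation, there is a vector $\gamma$, with positive and negative parts $\gamma^+$ and $\gamma^-$, such that $\gamma\cdot b^\pi>\gamma^+\cdot H-\gamma^-\cdot L$ for every $\pi$. Choose $\pi$ so that $\gamma$ is nonincreasing along it. Then so are $\gamma^+$ and $-\gamma^-$, and
\[
\gamma\cdot b^\pi\le\gamma^+\cdot b^2-\gamma^-\cdot b^1\le\gamma^+\cdot H-\gamma^-\cdot L,
\]
a contradiction.
\end{proof}

In each case below, one of the points $(m_{rj})_r$ and $(\mu_ju_r)_r$ satisfies all the lower bounds and the other satisfies all the upper bounds. So Lemma~\ref{l:box} provides a $j$-rearrangement with any one of these properties:
\begin{itemize}
\item[(R1)] $m'_{jj}=a$ and $m'_{rj}\le0$ for all $r\ne j$, provided $\mu_j\le0\le a\le m_{jj}$.
\item[(R2)] $0\le m'_{rj}\le m_{rj}^+$ for all $r$, provided $\mu_j\ge0$.
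\item[(R3)] $m'_{jj}\ge\mu_ju_j$ and $m'_{rj}\le m_{rj}$ for all $r\ne j$. As the sum is fixed, this also gives $m'_{jj}\ge m_{jj}$.
\item[(R4)] $m'_{jj}\ge m_{jj}$ and $m'_{rj}\le\mu_ju_r$ for all $r\ne j$.
\end{itemize}
Rearrangements for different agents can be applied in succession without undoing one another.

\begin{proof}[Proof of Proposition~\ref{p:set}]
Necessity is Lemma~\ref{l:nec}. For sufficiency, we find a rule with the same winning probabilities and with $\Pi=Y$ that satisfies \eqref{c1}, \eqref{c2} and \eqref{c4}. Lemma~\ref{l:suf} then completes the proof.

\textbf{Case 1: $k=0$.} Assume only \eqref{c1} and \eqref{c3}. Choose numbers $a_j\in[0,m_{jj}]$ with sum $Y$, and apply (R1) to each agent $j$ with $a=a_j$. The resulting rule has $m'_{jj}=a_j$ and $m'_{rj}\le0$ for $r\ne j$. It has all the required properties.

\textbf{Case 2: $k=1$.} We construct two rules. For the first, apply (R1) to each $j\ge2$ with $a=m_{jj}$. The resulting rule $x^H$ satisfies \eqref{c1}, \eqref{c2} and \eqref{c4}, and $\Pi(x^H)=\Pi(x)\ge Y$.

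For the second, start again from $x$ and apply (R2) to agent 1. Call the resulting vector $b$, so that $0\le b_r\le m_{r1}^+$. By \eqref{c1} and \eqref{c2}, for $r\ne1$,
\[
a_r:=(b_r-c_1u_r)^+\le(m_{r1}-c_1u_r)^+\le m_{rr}.
\]
In particular, $a_0=0$. Now apply (R1) to each $j\ge2$ with $a=a_j$. The resulting rule $x^L$ satisfies \eqref{c1}, \eqref{c2} and \eqref{c4}. Since $b\ge0$,
\[
\Pi(x^L)=b_1+\sum_{j\ge2}a_j\le\sum_{r=0}^nb_r=\mu_1\le Y .
\]
The conditions are linear in the rule, so a suitable mixture of $x^H$ and $x^L$ satisfies them and has $\Pi=Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reach}]
Part 3 is proved in Appendix~\ref{a:ex}. If $k\le1$, taking $Y=Y_0$ in Proposition~\ref{p:set} proves the second sentence of part 1, and hence (S).

Suppose $k=0$ and an outcome has $u_0>0$ and $Y>0$. Its rule has $m_{ii}>0$ for some $i$. Moving a small fraction of $x_0$ to agent $i$ preserves \eqref{c1}. By Proposition~\ref{p:set}, the outcome is not agent-optimal. This proves (N) for $k=0$.

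From now on, let $\mu_1>0$. Call a rule \emph{admissible} if it satisfies \eqref{c1}, \eqref{c2} and $\Pi\ge\mu_1$. By Lemma~\ref{l:nec}, the rule of any outcome is admissible.

\begin{cl}\label{cl:up}
If an admissible rule has $u_0>0$ and $\Pi>\mu_1$, another admissible rule has a larger $u_1$ and the same $u_2,\dots,u_n$.
\end{cl}

To see this, move a small fraction of $x_0$ to agent 1. This preserves $\Pi>\mu_1$ and \eqref{c2}, as well as \eqref{c1} for $i\ge2$. Applying (R3) to agent 1 keeps these conditions and ensures $m_{11}\ge0$.

\begin{cl}\label{cl:dom}
If $k=1$ or $n=2$, then for every admissible rule there is a principal-worst outcome that gives each agent at least as much.
\end{cl}

For $k=1$, this follows from Proposition~\ref{p:set}. Let $n=k=2$. Among the admissible rules that give each agent at least as much as the given one, choose $x$ to maximize $u_1+u_2$. A maximizer exists because the set of rules is weak-$*$ compact and all the moments involved are continuous. Note that for any rule with $u_0=0$,
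\begin{equation}\label{two}
\Pi-\mu_1=m_{22}-m_{21},\qquad \Pi-\mu_2=m_{11}-m_{12}.
\end{equation}

Suppose $u_0=0$. The constant rule with the same winning probabilities satisfies \eqref{c1} and has $\Pi\le\mu_1$. Some mixture of it with $x$ therefore satisfies \eqref{c1} and has $\Pi=\mu_1$. By \eqref{two}, the mixture satisfies \eqref{c2} and \eqref{c4}, and Lemma~\ref{l:suf} applies.

Suppose $u_0>0$. Apply (R3) to agent 1 and (R4) to agent 2. The rule remains an admissible maximizer, and now $m_{12}\le\mu_2u_1\le\mu_1u_1\le m_{11}$. If $m_{02}\ge0$, moving all of $x_0$ to agent 2 would preserve \eqref{c1} and $\Pi\ge\mu_1$, and \eqref{two} would give \eqref{c2}. This contradicts maximality. So $m_{02}<0$, and \eqref{c4} holds. Claim~\ref{cl:up} and maximality give $\Pi=\mu_1$, and Lemma~\ref{l:suf} again applies. This proves Claim~\ref{cl:dom}.

Claim~\ref{cl:dom} gives (S). The two claims together show that an outcome with $u_0>0$ and $Y>\mu_1$ is not agent-optimal, which is (N).
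\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fb}]
No outcome yields more than $\E\max_rt_r$. A rule that selects a party $r$ with the highest $t_r$ satisfies the hypotheses of Lemma~\ref{l:suf}, so this bound is attained.

Under the additional assumption, each party is selected with positive probability. Let $\mu_j(r)=\E[t_j\mid r]$ and $s_j=\mu_j(r)$. Then $\E[t_j\mid s]=s_j$ by iterated expectations. Fix distinct agents $i$ and $j$. Given $t_{-j}$, the events $r=0$, $r=i$ and $r=j$ are either null or equal, respectively, to $t_j<0$, to $t_j<t_i$ with $t_i>0$, and to $t_j>\max_{l\ne j}t_l\ge0$. Therefore
\[
\mu_j(0)<\mu_j(i)\le\mu_j<\mu_j(j).
\]
Give the good to agent $i$ if the report profile is $(\mu_1(i),\dots,\mu_n(i))$, and retain it at all other profiles. By the display, whenever $r\ne i$, some agent other than $i$ has a signal that differs from this profile. So the mechanism is well defined and incentive compatible, and it attains the bound.

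Among independent signals, full information is best. To attain the bound there, a mechanism must allocate efficiently and almost surely not check. Then \eqref{ic} makes each interim allocation probability almost surely constant. But under efficient allocation it is zero for $t_i<0$ and positive for $t_i>0$, a contradiction.
\end{proof}

\section{The three-agent example}\label{a:ex}

We verify Example~\ref{e:three}. By \eqref{c1}, agent 3 wins only when $t_3=0$, so $u_3\le\frac12$.

\medskip\noindent\textbf{Step 1. The payoff $u_3=\frac12$ is attainable.}
Leave agent 3 uninformed, and use the following signals and allocation.
\begin{center}
\begin{tabular}{cccc}
Types & $(s_1,s_2)$ & Probability & Recipient\\\hline
$t_3=0$ & $(o,o)$ & $1/2$ & agent 3\\
$(-4,14,-1)$ & $(a,o)$ & $1/8$ & agent 2\\
$(14,-4,-1)$ & $(o,a)$ & $1/8$ & agent 1\\
$(-4,-4,-1)$ & $(b,o)$ or $(o,b)$ & $1/16$ each & principal\\
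$(14,14,-1)$ & $(h,h)$ & $1/8$ & agent 1
\end{tabular}
\end{center}
Nobody is checked, and the good is retained at all other reports. Whenever some report would win for an agent, the truth wins too. So \eqref{ic} holds, and the principal's payoff is $\frac{21}4$.

Take any incentive compatible mechanism, and let $\varphi_j=(p_j-q_j)(o,o)$ for $j=1,2$. The payoff at $(o,o)$ is at most $5(\varphi_1+\varphi_2)$. With signal $a$ or $b$, agent 1 knows that $s_2=o$, so $p_1\ge\varphi_1$ at both $(a,o)$ and $(b,o)$. The payoffs at these profiles are therefore at most $14-18\varphi_1$ and $-4\varphi_1$. The same holds for agent 2, and the payoff at $(h,h)$ is at most $14$. In total,
\[
Y\le\frac{21}4+(\varphi_1+\varphi_2)\Big(\frac52-\frac{18}8-\frac4{16}\Big)=\frac{21}4 .
\]
So the mechanism in the table is optimal.

\medskip\noindent\textbf{Step 2. Every outcome with $u_3\ge\frac12$ has $Y>5$.}
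In such an outcome, $y_3\ge0$ forces $y_3=0$ and $p_3(s)=\one_{\{t_3=0\}}$ almost surely. Let $\delta=\frac1{100}$ and $\varepsilon=\delta/4$. Let $g(s_2)$ be the indicator of $\E[p_3\mid s_2]\ge\delta$, so that $\E[(1-g)p_3]\le\delta$. Define a new mechanism by $p_3'=q_3'=0$ and
\begin{align*}
p_1'&=\tfrac12p_1+\varepsilon g, & q_1'&=\tfrac12q_1,\\
p_2'&=\tfrac12p_2+\tfrac12-\varepsilon g(1-p_3)+\tfrac14p_3, & q_2'&=\tfrac12q_2+\tfrac14p_3 .
\end{align*}
It is feasible, since $0\le q_i'\le p_i'$ and $p_1'+p_2'\le1-(\frac14-\varepsilon)p_3$.

Half of the original mechanism satisfies \eqref{ic}, so it suffices to examine the added terms. Agent 1's added term does not depend on his report. Agent 2's added terms give him at most $\frac12$ if he lies. If he is truthful they give him at least $\frac12$, because $\frac14\E[p_3\mid s_2]\ge\varepsilon$ whenever $g=1$. So \eqref{ic} holds.

The principal's payoff from the new mechanism is
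\[
\tfrac12(Y-y_3)+\tfrac52+\tfrac14\E[p_3(t_2-5)]+\varepsilon\,\E[gp_3t_1]+\varepsilon\,\E[g(1-p_3)(t_1-t_2)].
\]
By independence of types, $\E[p_3(t_2-5)]=0$ and $\E[gp_3t_1]\ge\frac52-14\delta$. The last expectation is at least $-\E[(t_2-t_1)^+;\,t_3=-1]=-\frac94$. Optimality of the original mechanism now gives
\[
Y\ge\tfrac12Y+\tfrac52+\varepsilon\big(\tfrac14-14\delta\big),
\]
and hence $Y>5$.

For $n>3$, add uninformed agents of constant type $-1$. They never receive the good in any outcome, by \eqref{c1}, and both steps are unchanged. This proves part 3 of Proposition~\ref{p:reach}.

\medskip\noindent\textbf{Priors with densities.}
Add to each type an independent, bounded, mean-zero noise $\xi_i$ with $\E|\xi_i|\le\eta$, chosen so that the sum has a positive density on its supporting interval. The structures used in Example~\ref{e:ind} and in Step 1 remain available, with the same conditional means. In Example~\ref{e:ind}, the two bounds $\frac14$ become $\frac14+\eta$. In Step 2, $y_3\in[0,\eta]$, and $p_3$ is within $2\eta$ in $L^1$ of the indicator used above. So each estimate changes by $O(\eta)$, and (S) still fails in both examples for small $\eta$.

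\end{document}
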